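# Exact flavor regions for neutrinos crossing a dark matter halo

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark matter potential changes the flavor composition of astrophysical neutrinos. The compositions it can produce are known from numerical scans and, at constant density, from convex outer bounds. We solve the constant-density problem exactly. The oscillation-averaged three-flavor probability matrices form a cube in suitable coordinates, which gives the accessible region for every source composition. This region is convex only when two source fractions coincide. In particular it is not convex for pion decay, contrary to earlier numerical evidence. For adiabatic propagation through a varying density, we show that the region is independent of the energy and of the density contrast. We prove that it extends beyond the constant-density region for every source other than (1:1:1). For a $\nu_e$ source it covers more than 97% of the flavor triangle, against exactly 19/54 at constant density.

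## 1 Introduction

Neutrino oscillations require physics beyond the Standard Model, and astrophysical neutrinos test them at energies and distances that no laboratory reaches. IceCube now constrains the fractions of all three flavors in the cosmic flux [1]. To interpret such measurements, one must know which compositions each class of New Physics (NP) can produce.

Dark Matter (DM) provides one such class. If it couples to neutrinos, it generates a potential like that of ordinary matter [2]. De Salas, Lineros and Tórtola [3], and Lineros [4], scanned over the flavor structure of this potential. For a homogeneous halo they recovered the region found for generic NP hamiltonians [5]. For a realistic profile they found a larger region, which for a $\nu_e$ source nearly fills the flavor triangle. Later studies treat extragalactic halos and DM spikes for selected couplings [6–8].

The analytic results that we know of concern the homogeneous case. Xu, He and Rodejohann derived a finite set of linear unitarity bounds [9]. Ahlers, Bustamante and Mu extended them to all linear bounds, and so obtained a convex boundary for each source [10]. They left open which points inside that boundary are realized. Their random samples indicated that all are for the sources (1:2:0) and (0:1:0), but not for (1:4:0).

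Here we answer that question for every source. We then derive analytic results for a varying density, which prove and quantify the enlargement observed in [3,4].

## 2 Averaged oscillations in a DM background

As in [3,4], the hamiltonian in the flavor basis is

$$\mathcal H_{\rm tot}(x)=\mathcal H_{\rm vac}+\hat\rho_{\rm DM}(x)\,\mathcal V_\oplus ,\tag{1}$$

with $\hat\rho_{\rm DM}=1$ at Earth and $\hat\rho_{\rm DM}=r>0$ at the source. We let $\mathcal V_\oplus$ be any hermitian matrix. We consider one energy and one species, either neutrinos or antineutrinos. The letters $\alpha,\beta,\gamma$ denote three distinct flavors.

We assume adiabatic propagation and averaged phases. Let $u_i$ and $v_i$ be the eigenvectors of $\mathcal H_{\rm tot}$ at Earth and at the source, ordered by increasing eigenvalue. The source composition $f^0$ becomes $f=Pf^0$, where

$$P_{\beta\alpha}=\sum_{i=1}^3|\langle\beta|u_i\rangle|^2\,|\langle\alpha|v_i\rangle|^2 ,\tag{2}$$

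and likewise for the diagonal entries. Degenerate hermitian matrices have codimension three, so a generic potential has no level crossing along the path. The *accessible region* is the closure of the set of $f$ obtained from generic potentials.

For $r=1$ we have $P=QQ^T$, with $Q_{\alpha i}=|U_{\alpha i}|^2$ and $U$ an arbitrary unitary matrix. We call this region $\mathcal R_{\rm hom}$. It is also the region of any NP described by a constant three-flavor hamiltonian. For $r\ne1$ we call the region $\mathcal R_{\rm halo}$.

Compositions are conveniently measured from the center of the triangle:

$$d=f^0-\tfrac13(1,1,1),\qquad g=f-\tfrac13(1,1,1),\qquad n=(d_\mu-d_\tau,\;d_\tau-d_e,\;d_e-d_\mu).\tag{3}$$

We assume $d\neq0$. The vector $n$ is orthogonal to $d$ and to $(1,1,1)$. Since $P$ is doubly stochastic, $g=Pd$.

Finally, let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $\mathcal H_{\rm vac}$, and define

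$$h=\frac{\mathcal H_{\rm vac}-\lambda_{\min}}{\lambda_{\max}-\lambda_{\min}} .\tag{4}$$

This matrix does not depend on the energy, and its spectrum lies in $[0,1]$ and includes both ends. For the measured oscillation parameters [11], its off-diagonal entries are nonzero and its diagonal entries are not all equal. The derivations use no other experimental input.

## 3 Results and discussion

We first determine the possible matrices $P$ at constant density, then the region $\mathcal R_{\rm hom}$, and finally the effect of a varying density.

**Result 1 (all averaged probability matrices).** *A matrix $P$ equals $QQ^T$ with $Q_{\alpha i}=|U_{\alpha i}|^2$ for some unitary $U$ if and only if*

$$P_{\alpha\alpha}=\frac13+\frac{(a_\beta+a_\gamma)^2}{6},\qquad P_{\beta\gamma}=\frac13+\frac{a_\beta a_\gamma-a_\alpha s}{6},\tag{5}$$

*for a point $(a_e,a_\mu,a_\tau)$ of the cube $[0,1]^3$, where $s=a_e+a_\mu+a_\tau$. This point is unique:*

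$$a_\alpha=x_\beta+x_\gamma-x_\alpha,\qquad x_\alpha=\sqrt{(3P_{\alpha\alpha}-1)/2}.\tag{6}$$

*The values of the Jarlskog invariant $J$ compatible with $P$ are exactly those with*

$$\max\Big\{0,\;(1-s)\prod_\alpha(1+a_\alpha)\Big\}\le108J^2\le(1+s)\prod_\alpha(1-a_\alpha).\tag{7}$$

*Derivation.* Put $\omega=e^{2\pi i/3}$. The real matrices with unit row and column sums are

$$Q_{\alpha j}=\tfrac13\left[1+2\,{\rm Re}(\zeta_\alpha\omega^j)\right],\qquad \zeta_e+\zeta_\mu+\zeta_\tau=0 .$$

Then $3P_{\alpha\beta}=1+2\,{\rm Re}(\zeta_\alpha\bar\zeta_\beta)$, and $|\zeta_\alpha|=x_\alpha$. The $\zeta_\alpha$ close a triangle, so $a_\alpha\ge0$. A symmetric matrix with unit row sums is fixed by its diagonal, and this gives Eq. (5).

It remains to decide when $Q$ comes from a unitary matrix. For the products $\pi_j=Q_{\alpha j}Q_{\beta j}$ we find

$$9\pi_j=m_\gamma+2\,{\rm Re}(\eta_\gamma\omega^j),\qquad m_\gamma=1+x_\gamma^2-x_\alpha^2-x_\beta^2,\qquad \eta_\gamma=\bar\zeta_\alpha\bar\zeta_\beta-\zeta_\gamma .$$

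Therefore

$$T\equiv\Big(\sum_j\pi_j\Big)^2-2\sum_j\pi_j^2=\frac{m_\gamma^2-4|\eta_\gamma|^2}{27}.\tag{8}$$

By Heron's formula, $T$ is 16 times the squared area of a triangle with sides $\sqrt{\pi_j}$.

The usual unitarity-triangle criterion [12] now takes the form

$$m_\gamma\ge2|\eta_\gamma|\quad\text{for all three }\gamma .\tag{9}$$

Indeed, a unitary $U$ gives $m_\gamma=3P_{\alpha\beta}\geq0$ and $T=4J^2\ge0$. Conversely, Eq. (9) gives $\pi_j\ge0$ for each pair of rows. No column then has entries of opposite sign, and unit column sums force $Q\ge0$. Since $T\ge0$, the lengths $\sqrt{\pi_j}$ close a triangle. We can thus choose phases that make two rows of $(\sqrt{Q_{\alpha j}})$ orthonormal. The row that completes them to a unitary matrix has the required moduli.

Write $\zeta_e\zeta_\mu\zeta_\tau=x_ex_\mu x_\tau e^{i\varphi}$. A common rotation of the $\zeta_\alpha$ leaves $P$ unchanged and gives $\varphi$ any value. We have

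$$|\eta_\gamma|^2=(x_\alpha x_\beta-x_\gamma)^2+2x_ex_\mu x_\tau(1-\cos\varphi),$$

so $\varphi=0$ minimizes the three $|\eta_\gamma|$ simultaneously. Hence $P$ is realized if and only if $m_\gamma\ge2|x_\alpha x_\beta-x_\gamma|$ for all $\gamma$. These conditions factorize:

$$\begin{aligned}m_\gamma-2(x_\alpha x_\beta-x_\gamma)&=(1+s)(1-a_\gamma),\\ m_\gamma+2(x_\alpha x_\beta-x_\gamma)&=(1-a_\alpha)(1-a_\beta).\end{aligned}$$

They hold exactly when all $a_\alpha\le1$, which proves the first statement.

Equation (8) now reads

$$108J^2=(1+s)\prod_\alpha(1-a_\alpha)-8x_ex_\mu x_\tau(1-\cos\varphi).\tag{10}$$

Inside the cube $m_\gamma\geq0$, so every $\varphi$ for which the right side is nonnegative satisfies Eq. (9). At $\varphi=\pi$ the right side equals $(1-s)\prod_\alpha(1+a_\alpha)$. This proves Eq. (7). ∎

Equation (10) is a rewriting of the expression for $J^2$ in flavor-symmetric invariants of Ref. [13]. The new step is the elimination of $\varphi$, which leaves a cube. One consequence is that CP-conserving mixing fills exactly the part $s\ge1$ of the cube. A value $s<1$ would therefore establish CP violation from averaged probabilities alone.

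**Result 2 (the exact homogeneous region).** *For $t\ge0$ define*

$$\ell_\alpha(t)=\sqrt{g_\alpha^2+t\,n_\alpha^2},\qquad L(t)=\max_\alpha\,(\ell_\beta+\ell_\gamma-\ell_\alpha).$$

*A composition lies in $\mathcal R_{\rm hom}$ if and only if $g=0$, or*

$$g\cdot d>0\qquad\text{and}\qquad N(g)\equiv\frac{3}{2\,g\cdot d}\,\min_{t\ge0}L(t)^2\le1 .\tag{11}$$

*If the three source fractions are distinct, put $k_\alpha=n_\alpha^2/x_\alpha$ and $D_\alpha=k_\beta+k_\gamma-k_\alpha$. The boundary of $\mathcal R_{\rm hom}$ consists of the center of the triangle and the images under Eq. (5) of the following parts of the cube:*

1. *face points $a_\alpha=1$, $0<a_\beta,a_\gamma<1$, with $D_\alpha=0$;*
2. *edge points $a_\alpha=1$, $a_\beta=0$, $0<a_\gamma<1$, with $D_\alpha\ge0$;*
3. *edge points $a_\alpha=a_\beta=1$, $0<a_\gamma<1$, with $D_\alpha D_\beta\le0$;*
4. *the four vertices with at least two coordinates equal to 1.*

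*Derivation.* Let $S_{\alpha\beta}=P_{\alpha\beta}-\frac13$. This matrix is positive semidefinite, has zero row sums, and obeys $Sd=g$. Thus $g\cdot d\ge0$, with equality only for $g=0$. The point $g=0$ is realized by $a=0$.

Suppose $g\cdot d>0$. By the Cauchy–Schwarz inequality, $S-gg^T/(g\cdot d)$ is positive semidefinite. It annihilates $d$ and $(1,1,1)$, so

$$S=\frac{gg^T+t\,nn^T}{g\cdot d},\qquad t\ge0,\qquad x_\alpha=\sqrt{\frac{3}{2\,g\cdot d}}\;\ell_\alpha(t).\tag{12}$$

Conversely, every such $S$ obeys $Sd=g$. Its $x_\alpha$ satisfy the triangle inequalities, because the numbers $g_\alpha+i\sqrt t\,n_\alpha$ sum to zero. By Result 1, the only remaining condition is $\max_\alpha a_\alpha\le1$. This is Eq. (11).

The function $N$ is continuous and homogeneous of degree one on $g\cdot d>0$. Apart from the center, the boundary is therefore the curve $N=1$. A cube point with $\max_\alpha a_\alpha=1$ maps to this curve exactly when its value of $t$ minimizes $L$.

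For distinct source fractions all $n_\alpha$ are nonzero. Rescale $t$ so that $dx_\alpha^2/dt=n_\alpha^2$. Then

$$2a_\alpha'=D_\alpha,\qquad 4a_\alpha''=\frac{k_\alpha^2}{x_\alpha}-\frac{k_\beta^2}{x_\beta}-\frac{k_\gamma^2}{x_\gamma}.$$

When $a_\alpha$ is the largest coordinate, $x_\alpha$ is the smallest. If in addition $D_\alpha=0$, then $k_\alpha=k_\beta+k_\gamma$, and hence $a_\alpha''>0$. It follows that $L$ has no local maximum at $t>0$. Since $L\to\infty$ at large $t$, it has a single local minimum, which the first-derivative conditions identify.

The value $t=0$ occurs exactly when the triangle is degenerate, that is, when some $a_\beta=0$. Cases 1, 2 and 3 are therefore the conditions for a smooth minimum, an endpoint minimum and a minimum at a kink.

Three types of vertex remain:

- At $(a_\alpha,a_\beta,a_\gamma)=(1,1,0)$ we have $t=0$ and $D_\alpha+D_\beta>0$, which is a minimum.
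- At $(1,1,1)$ the values $D_\alpha=-2n_\beta n_\gamma$ take both signs, which is a minimum.
- At $(1,0,0)$ we have $x_\alpha=0$, so $L$ initially decreases and there is no minimum. ∎

Case 2 gives parabolic arcs and case 3 gives straight segments. Both come from the extremal mixing matrices tabulated in [10]. Case 1, a conic on a face of the cube, is the part that linear bounds do not see.

**Result 3 (convexity).** *The region $\mathcal R_{\rm hom}$ is convex if and only if two source fractions are equal. For a source of pure flavor $\alpha$ it is*

$$f_\alpha\ge\tfrac13,\qquad |f_\beta-f_\gamma|\le\min\left\{1-f_\alpha,\;\tfrac23x(1+x)\right\},\qquad x=\sqrt{(3f_\alpha-1)/2},\tag{13}$$

*and it occupies $19/54$ of the flavor triangle.*

*Derivation.* For a pure source, Eq. (5) gives $a_\beta+a_\gamma=2x$ and

$$f_\beta-f_\gamma=\tfrac13(a_\beta-a_\gamma)(a_\alpha+x).$$

Here $|a_\beta-a_\gamma|$ ranges up to $2\min(x,1-x)$ and $a_\alpha$ ranges up to 1. Using $\frac23(1-x^2)=1-f_\alpha$, we obtain Eq. (13). Its upper bound is concave in $f_\alpha$, so the region is convex. The area fraction is

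$$\frac14+\frac{16}{9}\int_0^{1/2}x^2(1+x)\,dx=\frac{19}{54}.$$

If two source fractions are equal, $d$ is a multiple of its value for a pure source. The region is then an affine image of Eq. (13).

Now let the fractions be distinct. Label the flavors 1, 2, 3 so that $|n_3|$ is smallest. Since the components of $n$ sum to zero,

$$\kappa\equiv(n_1^2+n_2^2)/n_3^2\ge5 .$$

Consider $\Lambda=4(x_1^2+x_2^2-\kappa x_3^2)$. It is linear in $S$ and vanishes on $nn^T$. On symmetric matrices with zero row sums, $nn^T$ spans the kernel of $S\mapsto Sd$. Hence $\Lambda$ is a linear function of $g$.

With $b=a_1+a_2$,

$$\Lambda=2a_3^2+2a_3b-(\kappa-1)b^2-2a_1a_2\le2+\frac1{\kappa-1}.\tag{14}$$

Equality holds at exactly two points of the cube: $a_3=1$ and $\{a_1,a_2\}=\{0,1/(\kappa-1)\}$. They have the same $x_3$, so their matrices $S$ do not differ by a multiple of $nn^T$, and their images are distinct. A straight line therefore meets the region at exactly two points, and the region is not convex. ∎

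For the pion source (1:2:0), take the third flavor to be $\tau$. Then $\kappa=5$ and $\Lambda=36(f_\tau-f_e)$. We find $f_\tau-f_e\le1/16$, with equality only at

$$f=\tfrac1{32}(9,12,11)\qquad\text{and}\qquad f=\tfrac1{32}(8,14,10).$$

Every point strictly between these two satisfies the bounds of [10], yet no mixing matrix produces it. This dent is shallow. The path $a_\tau=1$, $b=1/4$ joins the two points while keeping $f_\tau-f_e$ within $1/1152$ of its maximum, so a random scan would easily miss it.

Other sources show larger effects. For (1:4:0), maximal two-flavor mixing gives $(0.1,0.8,0.1)$ and $(0.2,0.4,0.4)$. At their midpoint,

$$N=\frac1{424}\min_{t\geq0}\left(\sqrt{121+16t}+\sqrt{256+t}-\sqrt{25+9t}\right)^2\simeq1.13 .$$

We now turn to a varying density.

**Result 4 (universality).** *The region $\mathcal R_{\rm halo}$ is the same for all energies and all $r\neq1$. It is obtained from Eq. (2) by taking $v_i$ to be the eigenvectors of an arbitrary hermitian matrix $K$, and $u_i$ those of $K+h$. It contains $\mathcal R_{\rm hom}$.*

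*Derivation.* Put $c=(1-1/r)(\lambda_{\max}-\lambda_{\min})$ and $K=(\mathcal H_{\rm vac}/r+\mathcal V_\oplus)/c$. As $\mathcal V_\oplus$ varies, $K$ runs over all hermitian matrices.

The hamiltonian is $rcK$ at the source. At Earth it is $c(K+h)$ plus a multiple of the identity. A negative $c$ reverses both level orderings and leaves Eq. (2) unchanged. Finally, multiplying a fixed nondegenerate $K$ by a large number makes the two bases coincide, which reproduces $\mathcal R_{\rm hom}$. ∎

The profile and the energy thus determine only which potential produces a given composition. For $r$ close to 1, a fixed $K$ requires $\mathcal V_\oplus\simeq-\mathcal H_{\rm vac}$. The level splittings are then small, and the adiabatic assumption becomes restrictive.

Below, $\epsilon_i$ and $\epsilon_i'$ are the ordered eigenvalues of $K+h$ and $K$. The eigenvalue equations and Weyl's inequality give

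$$(\epsilon_i-\epsilon_j')\langle u_i|v_j\rangle=\langle u_i|h|v_j\rangle,\qquad 0\le\epsilon_i-\epsilon_i'\le1 .\tag{15}$$

**Result 5 (pure-flavor sources).** *Let the source have flavor $\alpha$, and put $C_\alpha=\max(h_{\alpha\alpha},1-h_{\alpha\alpha})$. Then $\mathcal R_{\rm halo}$ contains every composition with*

$$\Big|\,|h_{\alpha\beta}|\sqrt{f_\beta}-|h_{\alpha\gamma}|\sqrt{f_\gamma}\,\Big|<C_\alpha\sqrt{f_\alpha}.\tag{16}$$

*It never fills the triangle, because all its points obey*

$$f_\beta\le1-\tfrac12|h_{\alpha\beta}|^2 .\tag{17}$$

*Derivation of Eq. (16).* We construct a potential for which $|\alpha\rangle$ is an eigenstate at the source and evolves into a state $\psi$ of composition $f$.

Take $\psi_\alpha=\sqrt{f_\alpha}$. Choose the phases of the other components so that $h_{\alpha\beta}\psi_\beta+h_{\alpha\gamma}\psi_\gamma$ is real, with modulus equal to the left side of Eq. (16). Make it nonnegative if $h_{\alpha\alpha}\le1/2$, and nonpositive otherwise. Then

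$$z=\langle\alpha|h|\psi\rangle/\psi_\alpha\in(0,1).$$

The matrix $M=h-z$ has eigenvalues of both signs, and $\langle\alpha|M|\psi\rangle=0$.

We may assume that $M_1=\langle\alpha|M|\alpha\rangle$ and $M_2=\langle\psi|M|\psi\rangle$ are nonzero. The first vanishes only on the line where the left side of Eq. (16) is zero. On each side of that line, $\psi_\alpha M_2$ is a polynomial in $(\sqrt{f_e},\sqrt{f_\mu},\sqrt{f_\tau})$. Its value at $\psi_\alpha=0$ shows that it does not vanish identically on the unit sphere. The exceptional set is therefore nowhere dense, and it is recovered on taking the closure.

Complete $|\alpha\rangle,\psi$ to a basis with a vector that is $M$-orthogonal to both. As a hermitian form in this basis, $M={\rm diag}(M_1,M_2,M_3)$. Define hermitian operators by the forms

$$K={\rm diag}(0,-M_2,y),\qquad K'={\rm diag}(M_1,0,M_3+y).$$

Then $K|\alpha\rangle=0$, $K'\psi=0$ and $K+h=K'+z$.

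If $M_1M_2<0$, take $y$ large and positive. If $M_1M_2>0$, then $M_3$ has the opposite sign because $M$ is indefinite, and we take $y=-M_3/2$. In both cases $K$ and $K'$ have rank two and the same signature. By Sylvester's law of inertia, zero is a simple eigenvalue at the same position in both ordered spectra. Hence $|\alpha\rangle$ evolves into $\psi$. Any degeneracy of the other two levels is removed by an arbitrarily small perturbation.

*Derivation of Eq. (17).* Write $|\langle\alpha|v_i\rangle|=\cos\phi_i$ and $|\langle\beta|u_i\rangle|=\cos\chi_i$. If $\cos^2\phi_i+\cos^2\chi_i<1$ for all $i$, then

$$P_{\beta\alpha}\le\tfrac14\sum_i(\cos^2\phi_i+\cos^2\chi_i)^2<\tfrac12 ,$$

and Eq. (17) holds. Otherwise some level has $\phi_i+\chi_i\le\pi/2$.

For that level put $M=h-(\epsilon_i-\epsilon_i')$. By Eq. (15), $\|M\|\le1$ and $\langle u_i|M|v_i\rangle=0$. The map $\xi\mapsto(M\xi,\sqrt{1-M^2}\,\xi)$ is an isometry, and it sends $v_i$ to a vector orthogonal to $(u_i,0)$. By the triangle inequality for angles between rays, the image of $|\alpha\rangle$ makes an angle of at least $\pi/2-\phi_i-\chi_i$ with $(|\beta\rangle,0)$. Thus $|h_{\alpha\beta}|\le\sin(\phi_i+\chi_i)$, and

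$$P_{\beta\alpha}\le\cos^2\phi_i\cos^2\chi_i+\sin^2\phi_i\sin^2\chi_i\le1-\tfrac12\sin^2(\phi_i+\chi_i)\le1-\tfrac12|h_{\alpha\beta}|^2 .\qquad∎$$

A point that violates Eq. (16) lies in the corner triangle

$$|h_{\alpha\beta}|^2f_\beta\ge|h_{\alpha\gamma}|^2f_\gamma+C_\alpha^2f_\alpha ,$$

or in the one with $\beta\leftrightarrow\gamma$. Put $\sigma_\alpha^2=|h_{\alpha\beta}|^2+|h_{\alpha\gamma}|^2=(h^2)_{\alpha\alpha}-h_{\alpha\alpha}^2$. The first triangle has area fraction

$$\frac{|h_{\alpha\beta}|^2}{\sigma_\alpha^2}\cdot\frac{|h_{\alpha\beta}|^2}{|h_{\alpha\beta}|^2+C_\alpha^2}.$$

Together, the two corners therefore cover at most $\sigma_\alpha^2/(\sigma_\alpha^2+C_\alpha^2)$ of the flavor triangle.

For $\alpha=e$ this bound does not involve $\theta_{23}$ or the CP phase. Take $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{12}=0.31$ and $\Delta m^2_{21}/|\Delta m^2_{31}|=0.03$ [11]. Both mass orderings give $\sigma_e^2\simeq0.021$ and $C_e>0.95$. The halo region then covers more than 97% of the triangle, compared with 35.2% at constant density. This explains the nearly complete coverage in the scans of [3,4].

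For a general source, double stochasticity confines $f$ to the hexagon spanned by the permutations of $f^0$. On the two edges that meet at $f^0$, the reach of the halo can be found exactly.

**Result 6 (exact reach along the edges).** *Let the source fractions be distinct, and let $f^0_\gamma$ be the largest or the smallest. Let $f(p)$ be obtained from $f^0$ by exchanging flavors $\alpha$ and $\beta$ with probability $p$. Then $f(p)$ lies in $\mathcal R_{\rm hom}$, or in its convex hull, if and only if $p\le1/2$. It lies in $\mathcal R_{\rm halo}$ if and only if*

$$p\le\frac12+\frac{|h_{\alpha\alpha}-h_{\beta\beta}|}{2\sqrt{(h_{\alpha\alpha}-h_{\beta\beta})^2+4|h_{\alpha\beta}|^2}} .\tag{18}$$

*Derivation.* Since $f^0_\gamma$ is extreme, $Pf^0=f(p)$ forces $P_{\gamma\gamma}=1$ and $P_{\alpha\beta}=p$. In a mixture, every component must have $P_{\gamma\gamma}=1$. At constant density this means $a_\alpha=a_\beta=1$, and Eq. (5) gives exactly $0\le p\le1/2$.

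For the halo, write the $\alpha\beta$ block of $h$ as a constant plus $\frac12\mathbf h\cdot\boldsymbol\sigma$, with Pauli matrices $\boldsymbol\sigma$. The right side of Eq. (18) is $\frac12(1+|h_z|/|\mathbf h|)$. Suppose that $|\gamma\rangle$ decouples, and let $\mathbf e$ and $\mathbf e'$ be the Bloch vectors of the upper remaining level at Earth and at the source. Equation (2) becomes the familiar two-flavor expression

$$p=\tfrac12(1-e_ze_z').$$

To attain the bound, take $K=Y|\gamma\rangle\langle\gamma|+\frac12y\,\sigma_z$ with $Y\to\infty$ and $yh_z\le0$. As $|y|$ decreases from infinity to zero, $e_ze'_z$ passes continuously from $1$ to $-|h_z|/|\mathbf h|$. This gives the whole range (18).

Conversely, take a sequence of matrices $K$ whose compositions tend to $f(p)$, with $p>1/2$. Pass to a subsequence on which all eigenvectors converge. Since $P_{\gamma\gamma}\to1$, one level tends to $|\gamma\rangle$ at both ends. The other two levels give bases of the $\alpha\beta$ plane.

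If the splitting of these two levels were unbounded, Eq. (15) would make the limiting bases coincide, giving $p\le1/2$. The splittings are therefore bounded, and we may assume that they converge to $\Delta,\Delta'\ge0$ at Earth and at the source. Equation (15) then gives

$$\mathbf h=\Delta\,\mathbf e-\Delta'\mathbf e' .$$

Because $p>1/2$, the components $e_z$ and $e'_z$ have opposite signs. Hence

$$|h_z|=\Delta|e_z|+\Delta'|e_z'|\ge(\Delta+\Delta')\,|e_ze_z'|\ge|\mathbf h|\,|e_ze_z'| ,$$

which is Eq. (18). ∎

As an illustration, neglect $\Delta m^2_{21}$ and set $\theta_{23}=45^\circ$. For the pion source, Eq. (18) gives $p\le0.957$ on both edges. The electron fraction then reaches $0.65$ on one edge and $0.014$ on the other. At constant density it is confined to $1/6\le f_e\le1/2$ [9].

It follows that **for every source other than (1:1:1), $\mathcal R_{\rm halo}$ contains points outside the convex hull of $\mathcal R_{\rm hom}$**. There are two cases:

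- If the source fractions are distinct, the two edges of Result 6 involve all three flavors. At least one has $h_{\alpha\alpha}\ne h_{\beta\beta}$, so the bound (18) exceeds $1/2$.
- For a pure source, Eq. (16) admits arbitrarily small $f_\alpha$, whereas Eq. (13) requires $f_\alpha\ge1/3$. Other sources with two equal fractions follow by rescaling $d$.

## 4 Conclusions

The flavor region of a homogeneous DM halo, and of any constant three-flavor hamiltonian, is now known exactly for every source. It is the image of a cube under Eq. (5), and Eq. (11) decides whether a composition belongs to it. The convex bounds of [10] describe it completely only when two source fractions coincide. They remain the appropriate bounds when a measurement averages over different mixing matrices.

A varying density reaches beyond even those bounds for every source other than (1:1:1). This proves the effect found numerically in [3,4], in the sense that no constant three-flavor hamiltonian, or mixture of them, can imitate it for the same source. The enlarged region depends only on the source composition and on the vacuum oscillation parameters.

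We have not determined the full boundary of $\mathcal R_{\rm halo}$. It is exact on the edges of Result 6, and for pure sources it lies between Eqs. (16) and (17). The halo results assume adiabatic propagation and an unrestricted complex potential. A comparison with telescope data must also average over energies, source positions, and neutrinos and antineutrinos, which can dilute the effect.

## References

[1] IceCube Collaboration, arXiv:2510.24957.

[2] L. Wolfenstein, Phys. Rev. D **17**, 2369 (1978); S. P. Mikheyev and A. Yu. Smirnov, Sov. J. Nucl. Phys. **42**, 913 (1985).

[3] P. F. de Salas, R. A. Lineros and M. Tórtola, Phys. Rev. D **94**, 123001 (2016), arXiv:1601.05798.

[4] R. A. Lineros, arXiv:1707.08972.

[5] C. A. Argüelles, T. Katori and J. Salvado, Phys. Rev. Lett. **115**, 161303 (2015), arXiv:1506.02043.

[6] S. Karmakar, S. Pandey and S. Rakshit, arXiv:2010.07336.

[7] P. S. B. Dev, E. Gaido, A. Ibarra and Y. Porto, arXiv:2609.26773.

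[8] P.-Y. Tseng and Y.-M. Yeh, arXiv:2609.21768; K.-Y. Choi and A. Tugssaikhan, arXiv:2611.09037.

[9] X.-J. Xu, H.-J. He and W. Rodejohann, JCAP **12** (2014) 039, arXiv:1407.3736.

[10] M. Ahlers, M. Bustamante and S. Mu, Phys. Rev. D **98**, 123023 (2018), arXiv:1810.00893.

[11] I. Esteban et al. (NuFit-6.0), JHEP **12** (2024) 216, arXiv:2410.05380.

[12] Y.-H. Au-Yeung and Y.-T. Poon, Linear Algebra Appl. **27**, 69 (1979); I. Bengtsson, Å. Ericsson, M. Kuś, W. Tadej and K. Życzkowski, Commun. Math. Phys. **259**, 307 (2005), arXiv:math/0402325.

[13] P. F. Harrison, D. R. J. Roythorne and W. G. Scott, arXiv:0709.1439.
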